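\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Exact phonon invariants and the limits of temperature scaling in a breathing one-dimensional Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the linearised hydrodynamics of a harmonically trapped 1d quasicondensate that breathes with arbitrary amplitude, without an adiabatic approximation. Phonon mode $l$ obeys the Lam\'e equation of order $l$. This gives exactly conserved phonon numbers, the exact form of the scaling law $T\propto b^{-3/2}$ between temperature and cloud size, and a complete classification of the amplitudes at which the law fails through parametric resonance. These amplitudes are dense, but for weak breathing they have exponentially small measure. For almost every amplitude, the law holds at all times in all but finitely many modes, with an explicit correction of order $l^{-2}$. A sudden increase of the trap frequency by any factor above $2\sqrt2$ makes the mode $l=3$ unstable.
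\end{abstract}

\maketitle

Scaling solutions are among the few tools that describe an interacting quantum gas far from equilibrium. For a condensate in a harmonic trap, they reduce the motion of the mean density to that of a scale factor $b(t)$ \cite{Kagan1996,Castin1996}. In one dimension (1d) they extend to the full many-body state if the interaction is infinitely strong \cite{Minguzzi2005} or is tuned in step with the cloud size \cite{Gritsev2010}.

A quasicondensate with fixed interaction strength meets neither condition. Rohringer \emph{et al.}\ \cite{Rohringer2015} nevertheless observed that its temperature follows $T\propto b^{-3/2}$ after a trap quench, and they found no additional heating in shortcuts to adiabaticity (STA). They showed that the phonon modes of the breathing cloud decouple, and obtained constant occupation numbers by averaging over the phonon oscillations. Bouchoule \emph{et al.}\ \cite{Bouchoule2016} obtained the same law in finite-temperature hydrodynamics, where adiabaticity is assumed. The breathing has also been studied in other experiments \cite{Fang2014} and in classical field simulations \cite{Bayocboc2022}. Exact results are available for homogeneous Luttinger liquids under prescribed ramps \cite{Dupays2024}, and for the self-similar motion of Riesz and polytropic gases without fluctuations \cite{Kulkarni2026}.

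These works do not decide whether the phonon occupations of a breathing cloud stay bounded. The breathing drives every mode periodically, and averaging discards the resonant terms. Such terms are known to matter when radial breathing drives axial phonons \cite{Kagan2001}.

Here we settle this question within the model of Ref.~\cite{Rohringer2015}, for every mode and every amplitude. A change of the time variable turns the mode equations into Lam\'e equations of integer order. Lam\'e equations are familiar from the stability of other nonlinear oscillations \cite{Greene1997,Poggi1997}, and their spectral theory is classical. To our knowledge, their appearance in this problem is new, as are the resulting stability chart and the long-time form of the temperature law. All results are analytical.

\section{Results and Discussion}

We consider a 1d gas with chemical potential $\mu=gn$ in the Thomas-Fermi regime. For $t>0$, the coupling $g$ and the axial trap frequency $\omega_a$ are constant. Let $R_0$ and $n_0$ be the equilibrium radius and peak density \emph{in this final trap}, so that $gn_0=m\omega_a^2R_0^2/2$. The breathing cloud has density $(n_0/b)(1-x^2)$, with $x=z/(R_0b)$, and velocity $z\dot b/b$. With time in units of $1/\omega_a$,
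\begin{equation}
\ddot b+b=\frac1{b^2},\qquad E=\frac{\dot b^2}{2}+\frac{b^2}{2}+\frac1b=\text{const}.
\label{ermakov}
\end{equation}
We label the motion by its relative amplitude $a=(b_+-b_-)/(b_++b_-)\in(0,1)$, where $b_\pm$ are the turning points. Then
\begin{equation}
b_\pm=\frac{1\pm a}{(1-a^2)^{1/3}},\qquad 2E=\frac{3+a^2}{(1-a^2)^{2/3}}.
\label{amplitude}
\end{equation}

As in Ref.~\cite{Rohringer2015}, we linearise about this motion and neglect quantum pressure. The fluctuations separate into Legendre modes $P_l(x)$ with $l\geq1$. Throughout, we write
\[
\Lambda=l(l+1),\qquad \Omega=\sqrt{\Lambda/2}.
\]
Mode $l$ has a phase quadrature $\Phi$ and a density quadrature $\Pi$, with $[\Phi,\Pi]=i$. Its Hamiltonian is
\begin{equation}
\frac{H_l}{\hbar\omega_a}=\frac\Omega2\left(\frac{\Pi^2}{b}+\frac{\Phi^2}{b^2}\right)=\frac{\Omega}{b^{3/2}}\left(c^\dagger c+\frac12\right),
\qquad c=\frac{b^{-1/4}\Phi+ib^{1/4}\Pi}{\sqrt2}.
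\label{hamiltonian}
\end{equation}
We define the mode temperature by $k_BT_l=\langle H_l\rangle$. For a highly occupied thermal mode this is the ordinary temperature. The evolution is a Bogoliubov transformation, $c(t)=\alpha_lc(0)+\beta_lc^\dagger(0)$. For an initial state with $\langle c^2\rangle=0$ it gives
\begin{equation}
\frac{T_l(t)}{T_l(0)}=\left[\frac{b(0)}{b(t)}\right]^{3/2}\left(1+2|\beta_l(t)|^2\right).
\label{temperature}
\end{equation}
This covers a sudden quench of the trap frequency from a thermal state, since the quench leaves $H_l$ continuous. The adiabatic law of Refs.~\cite{Rohringer2015,Bouchoule2016} is the approximation $\beta_l=0$.

To go beyond it, we introduce $y=1/b$ and the time variable $ds=dt/b$, known from the Kepler problem as Sundman time. A prime denotes $d/ds$.

\medskip\noindent\textbf{Result 1 (exact solution).}
\emph{In the variable $u=s\sqrt{(3-a)/(4b_-)}$, measured from a minimum of $b$, the phase quadrature obeys the Lam\'e equation}
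\begin{equation}
-\frac{d^2\Phi}{du^2}+\Lambda k^2\,\mathrm{sn}^2(u,k)\,\Phi=h\Phi,\qquad
k^2=\frac{4a}{(1+a)(3-a)},\qquad h=\frac{2\Lambda}{3-a}.
\label{lame}
\end{equation}
\emph{Define the polynomial $w=\sum_{r=0}^lw_ry^r$ by $w_l=1$, $w_r=0$ for $r>l$, and}
\begin{equation}
(2r+1)[\Lambda-r(r+1)]\,w_r=(r+1)(r+2)(r+3)\,w_{r+3}-2E(r+1)^3w_{r+1}.
\label{recurrence}
\end{equation}
\emph{Then the operator}
\begin{equation}
I_l=\frac12\left[w\Pi^2-\frac{w'}{2\Omega}(\Phi\Pi+\Pi\Phi)+\left(yw+\frac{w''}{\Lambda}\right)\Phi^2\right]
\label{invariant}
\end{equation}
\emph{is exactly conserved. Suppose that $D_l=w_1^2-4w_0w_2$ is positive. Then $w$ can be rescaled so that $w>0$ and $D_l=2\Lambda$, and $I_l-\frac12$ is a phonon number with spectrum $0,1,2,\dots$ In this case}
\begin{equation}
\beta_l(t)=A_-(t)A_+(0)e^{i\vartheta}-A_+(t)A_-(0)e^{-i\vartheta},
\label{beta}
\end{equation}
\emph{where}
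\[
A_\pm=\frac{\rho\pm1+iw'/(2\Omega)}{2\sqrt\rho},\qquad \rho=\frac{w}{\sqrt b},\qquad \vartheta=\Omega\int_0^t\frac{dt}{bw}.
\]

The operator (\ref{invariant}) is a Lewis-Riesenfeld invariant \cite{Lewis1969}, and $w$ is Hermite's product solution of the Lam\'e equation \cite{Whittaker}. The coefficients of $I_l$ depend only on the instantaneous $b$ and $\dot b$. When $D_l>0$, Eqs.~(\ref{temperature}) and (\ref{beta}) are the exact temperature law. Since $A_\pm$ are periodic, the deviation from adiabatic scaling then never accumulates.

We next determine when this happens. We call a mode stable if all solutions of Eq.~(\ref{lame}) are bounded, and unstable if some solution grows exponentially. The dipole mode has $w=y-E$ and $D_1=1$, so it is always stable. The mode $l=2$ only shifts the amplitude and phase of the breathing itself, and has $D_2=0$. For the other modes, the answer involves the asymmetric top
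\begin{equation}
W(a)=(1+a)L_x^2+(1-a)L_y^2-\frac{1-a^2}{2}L_z^2,
\label{top}
\end{equation}
where $L_x,L_y,L_z$ are the spin-$l$ matrices.

\medskip\noindent\textbf{Result 2 (stability chart).} \emph{Let $l\geq3$.}

\emph{(i) Mode $l$ is stable if and only if $\det W(a)>0$, or equivalently $D_l>0$. It is unstable if and only if $\det W(a)<0$. The growth exponent of $\Phi$ per breathing period is then $\frac12\sqrt{-D_l}\,|\,\mathrm{p.v.}\oint ds/w\,|$.}

\emph{(ii) The unstable amplitudes form disjoint, non-empty open intervals. There is exactly one such window for each integer $j$ with}
\begin{equation}
\sqrt{\tfrac23\,l(l+1)}<j\leq l,
\label{windows}
\end{equation}
\emph{and there are no others. The windows are ordered by $j$, and the window $j=l$ extends up to $a=1$.}

\emph{(iii) Every open interval of amplitudes contains a window of every sufficiently high mode.}
\medskip

In window $j$, the mode completes $j$ half oscillations per breathing period. Part (iii) shows that conservation of all phonon occupations fails on an open dense set of amplitudes, including arbitrarily small ones.

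The mode $l=3$ has a single window. Equation (\ref{recurrence}) gives
\begin{equation}
w=y^3-\frac{9E}{5}y^2+\frac{24E^2}{25}y+\frac12-\frac{4E^3}{25},\qquad
D_3=\frac{18E}{5}\left[1-\left(\frac{2E}{5}\right)^3\right].
\end{equation}
The threshold is $E=5/2$, where $b_+=2$, $b_-=\sqrt2-1$ and $a=4\sqrt2-5\approx0.657$. A sudden quench from $\omega_i$ to $\omega_a$ at fixed $g$ starts at rest from $b(0)=(\omega_a/\omega_i)^{2/3}$. It therefore heats this mode exponentially if and only if
\begin{equation}
\frac{\omega_a}{\omega_i}>2\sqrt2\qquad\text{or}\qquad\frac{\omega_a}{\omega_i}<(\sqrt2-1)^{3/2}\approx0.267 .
\label{threshold}
\end{equation}
Since $P_3$ is odd, this instability breaks the mirror symmetry of the cloud.

The quench of Ref.~\cite{Rohringer2015} lies well below this threshold. Taking $g$ proportional to the radial trap frequency, its sudden version has $b(0)^3=(630/990)(8.2/12.1)^2$, or $a\approx0.37$. We show in the methods section that, for $a\leq0.4$, every mode with $3\leq l\leq13$ is stable, with the possible exception of $l=8$. High modes are covered by the next result.

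\medskip\noindent\textbf{Result 3 (temperature law at long times).}
\emph{Fix $a_0<1$. There are positive constants $C$, $\kappa$ and $l_0$, depending only on $a_0$, such that the following holds for $a\leq a_0$ and $\dot b(0)=0$.}

\emph{(i) For $l\geq l_0$ and $0\leq t\leq e^{\kappa l}$,}
\begin{equation}
\frac{T_l(t)}{T_l(0)}=\left[\frac{b(0)}{b(t)}\right]^{3/2}\left[1+\frac{b\,\dot b^2}{16\,l(l+1)}+\epsilon_l(t)\right],\qquad|\epsilon_l(t)|\leq\frac{C}{l^3}.
\label{law}
\end{equation}

\emph{(ii) For $l\geq l_0$, Eq.~(\ref{law}) holds for all $t\geq0$ unless $a$ lies in a set of measure at most $Ce^{-\kappa l}$. For almost every $a$, it holds at all times in all but finitely many modes.}

\emph{(iii) For sufficiently small $\varepsilon$, the amplitudes $a\leq\varepsilon$ at which any mode $l\geq3$ fails to be stable have measure at most $Ce^{-\kappa/\varepsilon}$. No growth rate at these amplitudes exceeds $Ce^{-\kappa/\varepsilon}$.}
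\medskip

The dense resonances are thus compatible with the observed scaling, because the high-order ones are exponentially narrow and weak. The leading correction in Eq.~(\ref{law}) is reversible and vanishes at each turning point.

Finally, we apply the solution to an STA of bang-bang type \cite{Salamon2009} at fixed $g$. The trap is switched from $\omega_i$ to $\omega_a$ and held for half a breathing period. It is then switched to the frequency $\omega_f$ at which the cloud is in equilibrium. Any ratio $\omega_f/\omega_i=[(1+a)/(1-a)]^{\pm3/2}$ can be reached in this way. By Eq.~(\ref{temperature}), the final temperature is $T_l(0)(\omega_f/\omega_i)(1+2|\beta_l|^2)$, and we find
\begin{equation}
\frac{a^2}{1-a^2}-O(l^{-2})\leq\Lambda|\beta_l|\leq\frac{a(3+a^2)}{4(1-a^2)}+O(l^{-2}).
\label{sta}
\end{equation}
This shortcut therefore does heat every sufficiently high mode, by a relative amount of exact order $l^{-4}$.

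\section{Conclusion}

The phonons of a breathing 1d quasicondensate form an exactly solvable system. Each mode $l\geq3$ has an exactly conserved phonon number outside finitely many amplitude windows and their edges. The windows are counted by Eq.~(\ref{windows}). The law $T\propto b^{-3/2}$ is the leading term of an expansion that holds for exponentially long times at every amplitude, and for all times at most amplitudes.

These statements concern the linearised hydrodynamic model, which describes modes with energy well below $\mu$. Quantum pressure and transverse swelling will shift the narrow windows, and phonon interactions will limit the times over which the model applies. We have not treated these effects. The most accessible prediction is the wide window (\ref{threshold}), which should appear as a growing shot-to-shot skewness of the density profile. Higher modes could be probed with density ripples \cite{Schemmer2018}.

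The same equations describe shallow water oscillating in a parabolic channel \cite{Shapiro1996}. In the absence of rotation, Result 2 is also the stability chart of that flow against perturbations that are uniform along the channel.

\section{Methods}

\paragraph{\textbf{Reduction to the Lam\'e equation.}}
In physical units, the linearised equations are \cite{Rohringer2015}
\begin{align*}
\partial_t\delta n+\frac{\dot b}{b}\,\partial_z(z\,\delta n)&=-\frac{n_0}{b}\,\partial_z[(1-x^2)\delta v],\\
\partial_t\delta v+\frac{\dot b}{b}\,\partial_z(z\,\delta v)&=-\frac gm\,\partial_z\delta n,
\end{align*}
with $\delta v=(\hbar/m)\partial_z\delta\phi$. Let $\bar P_l$ be the Legendre polynomials normalised on $[-1,1]$. We insert $\delta n=(R_0b)^{-1}\sum_lq_l\bar P_l(x)$ and $\delta\phi=\sum_l\phi_l\bar P_l(x)$, where $[q_l,\phi_l]=i$. Legendre's equation gives
\[
\dot q_l=\frac{\hbar n_0\Lambda}{mR_0b^2}\,\phi_l,\qquad \dot\phi_l=-\frac{g}{\hbar R_0b}\,q_l .
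\]
Set $\phi_l=\xi\Phi$ and $q_l=-\Pi/\xi$, with $\xi^2=g/(\hbar R_0\omega_a\Omega)$. In dimensionless time, $\dot\Phi=\Omega\Pi/b$ and $\dot\Pi=-\Omega\Phi/b^2$, which is the motion generated by Eq.~(\ref{hamiltonian}). In the time $s$, these equations and Eq.~(\ref{ermakov}) become
\begin{equation}
\Phi'=\Omega\Pi,\qquad\Pi'=-\Omega y\Phi,\qquad y'^2=2Ey^2-2y^3-1,\qquad y''=2Ey-3y^2.
\label{sundman}
\end{equation}
The cubic has the roots $y_1=1/b_-$, $y_2=1/b_+$ and $y_3=-1/(b_++b_-)$. Hence $y=y_1-(y_1-y_2)\,\mathrm{sn}^2(u,k)$, with $u=s\sqrt{(y_1-y_3)/2}$ and $k^2=(y_1-y_2)/(y_1-y_3)$. Substituting into $\Phi''+\Omega^2y\Phi=0$ and using Eq.~(\ref{amplitude}) gives Eq.~(\ref{lame}).\\

\paragraph{\textbf{Conserved phonon numbers.}}
For any smooth function $w(s)$, define
\[
\mathcal Lw=w'''+2\Lambda yw'+\Lambda y'w,\qquad D[w]=2ww''-w'^2+2\Lambda yw^2 .
\]
Differentiation with Eq.~(\ref{sundman}) gives $I_l'=(\mathcal Lw)\Phi^2/(2\Lambda)$ and $D[w]'=2w\mathcal Lw$. It also gives, for any real $r$,
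\begin{equation}
\mathcal Ly^r=y'\left\{(2r+1)[\Lambda-r(r+1)]y^r+2Er^3y^{r-1}-r(r-1)(r-2)y^{r-3}\right\}.
\label{power}
\end{equation}
No negative powers arise when $r$ is a non-negative integer, and the first term vanishes for $r=l$. Equation (\ref{recurrence}) therefore states that $\mathcal Lw=0$, so $I_l$ and $D[w]$ are conserved. By Eq.~(\ref{sundman}), $D[w]$ is a polynomial in $y$. Being constant, it can be evaluated at $y=0$, which gives $D[w]=w_1^2-4w_0w_2=D_l$.

If $D_l>0$, then $w$ has no zero along the motion, because at a zero $D[w]=-w'^2$. This allows the normalisation in Result 1. For any positive function $w$, the operators
\[
X=\frac{\Phi}{\sqrt w},\qquad Y=\sqrt w\,\Pi-\frac{w'}{2\Omega\sqrt w}\,\Phi
\]
are canonically conjugate and satisfy
\begin{equation}
X'=\frac{\Omega}{w}\,Y,\qquad Y'=-\frac{\Omega}{w}\,\frac{D[w]}{2\Lambda}\,X .
\label{rotation}
\end{equation}
Put $d=(X+iY)/\sqrt2$. Then $c=A_+d+A_-d^\dagger$ and $d=A_+^*c-A_-c^\dagger$. When $D[w]=2\Lambda$, we have $I_l=d^\dagger d+\frac12$ and $d(t)=e^{-i\vartheta}d(0)$. Composing these three maps gives Eq.~(\ref{beta}) and proves Result 1.\\

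\paragraph{\textbf{Band edges.}}
We use the following classical facts about Eq.~(\ref{lame}), valid for integer $l\geq1$, $0<k<1$ and real $h$.

(a) There are exactly $2l+1$ simple band edges $h_0<h_1<\dots<h_{2l}$ \cite{Ince1940,Magnus1966}. A solution grows exponentially if $h<h_0$ or if $h$ lies in one of the gaps $(h_{2j-1},h_{2j})$, $j=1,\dots,l$. At an edge, a solution grows linearly. For all other $h$, every solution is bounded. Inside the finite bands, the trace of the one-period propagator has modulus less than 2.

(b) The mean number $\mathcal Z$ of zeros of a real solution per period is non-decreasing in $h$. It equals $j$ on $[h_{2j-1},h_{2j}]$ \cite{Magnus1966}.

(c) The edges $h_i$ are the eigenvalues of $L_z^2+k^2L_y^2$ in the spin-$l$ representation. This is due to Kramers and Ittmann \cite{Kramers1929}; see Theorem 1 of Ref.~\cite{Grosset2005}.

With $h$ and $k$ from Eq.~(\ref{lame}), and $L_x^2+L_y^2+L_z^2=\Lambda$, we have
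\[
W(a)=\tfrac12(1+a)(3-a)\left(h-L_z^2-k^2L_y^2\right).
\]
For $0<a<1$, the eigenvalues $e_0>e_1>\dots>e_{2l}$ of $W$ are therefore simple and smooth, and $e_i$ has the sign of $h-h_i$. They extend continuously to $0\le a\le1$. By (a), the mode is stable if none of them vanishes and an even number are negative. It is unstable if none vanishes and an odd number are negative. This proves the determinant criteria in Result 2(i).\\

\paragraph{\textbf{Each band edge is crossed at most once.}}
Both $h$ and the edges move with $a$, so the number of windows does not follow from the facts above. We now show that, for $l\geq3$, an eigenvalue $e(a)$ of $W$ has positive slope at every zero in $0<a<1$.

Let $M=L_z$, $K=L_x^2-L_y^2$, $S=L_xL_y+L_yL_x$ and $\gamma=(3-a^2)/2$. Then
\[
W=\Lambda-\gamma M^2+aK .
\]
The ladder operators satisfy $L_\pm^2=K\pm iS$ and $L_\mp^2L_\pm^2=f(\pm M)$, where
\[
f(m)=\Lambda^2-(2\Lambda+1)(m+1)^2+(m+1)^4 .
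\]
It follows that $[M,K]=2iS$, $[M,S]=-2iK$, and
\begin{equation}
K^2+S^2=\Lambda^2-2\Lambda+(5-2\Lambda)M^2+M^4,\qquad[K,S]=2i(2\Lambda-1-2M^2)M .
\label{algebra}
\end{equation}
With braces denoting anticommutators, these relations give
\begin{align*}
[M^2,\{M,S\}]&=-4i\left(\{M^2,K\}-2K\right),\\
[K,\{M,S\}]&=-4iS^2+4i(2\Lambda-1-2M^2)M^2 .
\end{align*}

Suppose that $W\psi=0$ with $\|\psi\|=1$. Write $Z_1=\langle M^2\rangle$ and $Z_2=\langle M^4\rangle$ for the moments in this state. Since $aK\psi=(\gamma M^2-\Lambda)\psi$,
\[
a\langle K\rangle=\gamma Z_1-\Lambda,\qquad
a\langle\{M^2,K\}\rangle=2(\gamma Z_2-\Lambda Z_1),\qquad
a^2\langle K^2\rangle=\gamma^2Z_2-2\gamma\Lambda Z_1+\Lambda^2 .
\]
The identity $\langle[W,\{M,S\}]\rangle=0$ and the first relation in Eq.~(\ref{algebra}) now give, respectively,
\begin{align*}
a^2\langle S^2\rangle&=2(\gamma^2-a^2)Z_2-2(\gamma-a^2)\Lambda Z_1-(2\gamma^2+a^2)Z_1+2\gamma\Lambda,\\
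a^2\langle S^2\rangle&=-(\gamma^2-a^2)Z_2+2(\gamma-a^2)\Lambda Z_1+5a^2Z_1-(1-a^2)\Lambda^2-2a^2\Lambda .
\end{align*}
Adding twice the second equation to the first removes $Z_2$. We also have
\[
\|(S-iaM)\psi\|^2=\langle S^2\rangle+a^2Z_1+2a\langle K\rangle=\langle S^2\rangle+3Z_1-2\Lambda .
\]
Together these give
\[
3a^2\|(S-iaM)\psi\|^2=GZ_1-2(1-a^2)\Lambda^2+(3-11a^2)\Lambda,
\]
where $G=3(1-a^2)\Lambda+18a^2-2\gamma^2$. By the Hellmann-Feynman theorem,
\[
a\,\frac{de}{da}=a\langle K\rangle+a^2Z_1=\tfrac12(3+a^2)Z_1-\Lambda .
\]
Eliminating $Z_1$, we obtain
\begin{equation}
G\,\frac{de}{da}=a(1-a^2)\Lambda(\Lambda-6)+\tfrac32\,a(3+a^2)\,\|(S-iaM)\psi\|^2 .
\label{crossing}
\end{equation}
For $l\geq3$ we have $\Lambda>6$, so the right side is positive and $G\geq18-\frac92>0$. Hence $de/da>0$. Each eigenvalue thus has at most one zero in $(0,1)$, where it changes from negative to positive.\\

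\paragraph{\textbf{Counting the windows.}}
It remains to find the signs of the eigenvalues near $a=0$ and $a=1$.

At $a=0$ we have $e_0=\Lambda$ and $e_{2j-1}=e_{2j}=\Lambda-\frac32j^2$. This pair is negative precisely when Eq.~(\ref{windows}) holds. It vanishes if $3j^2=2\Lambda$, as for $l=24$, $j=20$. In that case $j\geq3$, so $K$ does not connect the states $M=\pm j$ at first or second order. Both eigenvalues then equal
\[
a^2\left[\frac{j^2}{2}+\frac{f(j)}{24(1+j)}+\frac{f(-j)}{24(1-j)}\right]+O(a^3)=a^2\,\frac{j^2(5j^2-8)}{16(j^2-1)}+O(a^3),
\]
which is positive for small $a$. All eigenvalues other than the pairs selected by Eq.~(\ref{windows}) thus start out positive. By Eq.~(\ref{crossing}), they stay positive.

At $a=1$ we have $W=2L_x^2$. Its lowest eigenvalue is zero and simple, and the others are positive. With $\tau=(1-a)/2$,
\[
\frac{W}{1+a}=L_x^2+\tau(L_y^2-L_z^2)+\tau^2L_y^2+O(\tau^3).
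\]
In the state $L_x=0$ we have $\langle L_y^2\rangle=\langle L_z^2\rangle=\Lambda/2$. The operator $L_y^2-L_z^2$ couples this state only to $L_x=\pm2$, with squared matrix elements $\Lambda(\Lambda-2)/4$. Hence
\[
\frac{e_{2l}}{1+a}=\tau^2\left[\frac\Lambda2-\frac{\Lambda(\Lambda-2)}{8}\right]+O(\tau^3)=-\frac{\Lambda(\Lambda-6)}{8}\,\tau^2+O(\tau^3).
\]
So $e_{2l}$ is negative near $a=1$, and by Eq.~(\ref{crossing}) it is negative on all of $(0,1)$. Every other eigenvalue that is negative at $a=0$ crosses zero exactly once. The crossings are distinct and occur in the order of the index, because the eigenvalues are strictly ordered. Window $j$ is the interval on which $e_{2j}<0<e_{2j-1}$. This proves Result 2(ii).

We can now finish Result 2(i). The form (\ref{invariant}) is non-zero, is preserved by the one-period propagator, and is definite exactly when $D_l>0$. So $D_l>0$ implies stability. Conversely, $e_{2l}<0$ means that a stable mode lies inside a finite band. Its propagator is then conjugate to a rotation by an angle that is not a multiple of $\pi$, and every non-zero invariant quadratic form is definite.

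In a gap, let $\Phi_\pm$ be the real growing and decaying Floquet solutions. The solutions of $\mathcal Lw=0$ are spanned by $\Phi_+^2$, $\Phi_-^2$ and $\Phi_+\Phi_-$. Since $w$ is periodic, we may take $w=\Phi_+\Phi_-$, and then $-D_l$ is the squared Wronskian. Hence $(\ln|\Phi_+/\Phi_-|)'=\pm\sqrt{-D_l}/w$. The zeros of $w$ are simple, and the principal value integral over one period gives twice the growth exponent.\\

\paragraph{\textbf{Location of the windows.}}
With $d\eta=dt/b^{3/2}$ and $F=b^{-1/4}\Phi$, Eq.~(\ref{sundman}) becomes
\[
\frac{d^2F}{d\eta^2}+(\Omega^2-V)F=0,\qquad V=\frac{5b^3-2Eb-2}{16}.
\]
Let $\Theta$ be the breathing period in $\eta$. Sturm's comparison theorem gives
\begin{equation}
\Omega^2-\max V\leq\left(\frac{\pi\mathcal Z}{\Theta}\right)^2\leq\Omega^2-\min V .
\label{sturm}
\end{equation}
The substitution $b=(1-a^2)^{-1/3}(1-a\cos\chi)$ yields
\begin{equation}
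\Theta(a)=\int_0^{2\pi}\frac{\sqrt{1-a^2}}{1-a\cos\chi}\,\frac{d\chi}{\sqrt{3-a\cos\chi}}=\frac{2\pi}{\sqrt3}\left(1+\frac{5a^2}{48}+\dots\right).
\label{theta}
\end{equation}
The first factor in the integrand equals $1+2\sum_{n\geq1}\zeta^n\cos n\chi$, where $\zeta=a/(1+\sqrt{1-a^2})$ has non-negative Taylor coefficients. The second is a power series in $a\cos\chi$ with positive coefficients. The shift $\chi\to\chi+\pi$ shows that $\Theta$ is even in $a$. It is therefore a series in $a^2$ with non-negative coefficients, and is strictly increasing. Also $\Theta\leq\sqrt2\pi$, because $3-a\cos\chi\geq2$.

Let $0<a_1<a_2<1$. By Eq.~(\ref{sturm}), $\mathcal Z=\Omega\Theta/\pi+O(1/l)$ at both amplitudes. For large $l$ there is thus an integer $j$ with $\mathcal Z(a_1)<j<\mathcal Z(a_2)$. Since $h<h_{2l}$, we have $j<l$. By (b), $h$ lies below gap $j$ at $a_1$ and above it at $a_2$. This proves Result 2(iii).

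For the explicit statement at $a\leq0.4$, the bound $\Theta\leq\sqrt2\pi$ shows that the omitted coefficients in the bracket of Eq.~(\ref{theta}) sum to at most $\sqrt{3/2}-53/48<0.121$. Hence $\Theta<1.02\cdot2\pi/\sqrt3$. Moreover $2E<3.55$, which gives $V>-1/5$ for all $b>0$. By Eqs.~(\ref{windows}) and (\ref{sturm}), a mode $l\geq3$ can fail to be stable only if some integer $j$ satisfies
\[
\tfrac23\Lambda<j^2<0.7\Lambda+0.3 .
\]
For $3\leq l\leq13$, the only solution is $l=8$, $j=7$.\\

\paragraph{\textbf{Derivation of the temperature law.}}
The exact invariant degenerates at the window edges. To obtain uniform estimates we use a second, approximate invariant. We truncate its series at an order proportional to $l$, following the usual idea behind exponentially accurate averaging \cite{Neishtadt1984}. Below, $l$ is large and all constants depend only on $a_0$.

Consider $w=\sqrt b\sum_{n=0}^Np_nb^n$, with $p_0=1$ and $p_n=0$ for $n<0$. For $r=-n-\frac12$ and $\nu=l+\frac12$, Eq.~(\ref{recurrence}) reads
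\[
2n(\nu^2-n^2)p_n=-2E(n-\tfrac12)^3p_{n-1}+(n-\tfrac12)(n-\tfrac32)(n-\tfrac52)p_{n-3}.
\]
Choose $B$ such that $b\leq B/2$ and $E\leq B/2$ whenever $a\leq a_0$. Set $\sigma=(4B^2+8B^3)^{-1/2}<\frac12$ and $N=\lfloor\sigma\nu\rfloor$. For complex $|E|\leq B$ and $1\leq n\leq N$, induction gives
\[
|p_n|\leq\frac{n^2}{\nu^2}\left(2B|p_{n-1}|+|p_{n-3}|\right)\leq\left(\frac{n}{\sigma\nu}\right)^2(2B)^{-n}.
\]
Thus $\rho=w/\sqrt b=1+O(l^{-2})$ for complex $|b|,|E|\leq B$. By Cauchy's estimates, the derivatives of $\rho$ in $b$ and $E$ are also $O(l^{-2})$ in the physical range. By Eq.~(\ref{power}), only terms containing $p_{N-2}$, $p_{N-1}$ or $p_N$ survive in $\mathcal Lw$. Hence $\mathcal Lw=O(N^32^{-N})$.

Every orbit passes through $b=1$. We rescale $w$ by a factor $1+O(l^{-2})$, analytic in $E$, so that $D[w]=2\Lambda$ there. Since $D[w]'=2w\mathcal Lw$, the periodic function $D[w]-2\Lambda$ is exponentially small in $l$. Equation (\ref{rotation}) is therefore a rotation with an exponentially small perturbation. By Gronwall's inequality, its propagator differs from the rotation by $\vartheta$ by at most
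\begin{equation}
e^{\delta t}-1,\qquad\delta=C_1e^{-\kappa_1l},
\label{gronwall}
\end{equation}
in norm, with constants $C_1,\kappa_1>0$. In particular, the growth rate is at most $\delta$.

For $t\leq\delta^{-1/2}$, Eq.~(\ref{beta}) thus holds for the present $w$ with an error $O(\delta^{1/2})$. From $w'=\frac12\sqrt b\,\dot b\,[1+O(l^{-2})]$ we get
\[
|A_+|=1+O(l^{-2}),\qquad A_-=\frac{i\sqrt b\,\dot b}{8\Omega}+O(l^{-2}).
\]
Since $\dot b(0)=0$, it follows that $2|\beta_l|^2=b\dot b^2/(16\Lambda)+O(l^{-3})$, whatever the value of $\vartheta$. This proves Result 3(i).

For longer times, let $U$ be the one-period propagator of $(X,Y)$, and let $\theta(a)=\Omega\oint ds/w$. By Eq.~(\ref{gronwall}), $U$ is the rotation by $\theta$ up to $O(\delta)$. Since $\det U=1$, it preserves the quadratic form $\det(Uv,v)$ of $v=(X,Y)^{T}$, which equals $[\sin\theta+O(\delta)]\,|v|^2$. If $|\sin\theta|\geq\delta^{1/2}$, all powers of $U$ therefore have norm $1+O(\delta^{1/2})$. By the polar decomposition, a real $2\times2$ matrix with this norm and unit determinant is within $O(\delta^{1/2})$ of a rotation. The argument for Eq.~(\ref{law}) then applies at all times.

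We now bound the set where $|\sin\theta|<\delta^{1/2}$. The ratio $\theta/\Omega$ is the integral (\ref{theta}) with an extra factor $1/\rho$. Thus $\theta/\Omega-\Theta$ is even in $a$ and has second derivative $O(l^{-2})$, so its first derivative is $O(al^{-2})$. Equation (\ref{theta}) gives $d\Theta/da\geq\frac34a$, and hence $d\theta/da\geq\frac12\Omega a$. The set therefore consists of $O(l)$ intervals, and $a^2$ changes by $O(\delta^{1/2})$ across each. Its measure is $O(l\delta^{1/4})$. These measures are summable over $l$, so the Borel-Cantelli lemma completes the proof of Result 3(ii).

Finally, suppose that a mode $l\geq3$ is not stable at amplitude $a$. By Result 2, $\mathcal Z=j\leq l$, and the integer $3j^2-2\Lambda$ is at least 1. For small $a$ we have $V=O(a)$ and $(\pi/\Theta)^2=\frac34-O(a^2)$. Equation (\ref{sturm}) then gives
\[
\tfrac14\leq\tfrac34j^2-\tfrac12\Lambda\leq C_2\,(a+a^2l^2).
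\]
So $l\geq\kappa_2/a$ for small $a$, with a constant $\kappa_2>0$. Summing the exceptional measures over $l\geq\kappa_2/\varepsilon$, and using Eq.~(\ref{gronwall}) for the growth rates, proves Result 3(iii).\\

\paragraph{\textbf{Heating in the shortcut.}}
We use the same approximate $w$. At a turning point, $w'=0$ and $2ww''=b^2\ddot b+O(l^{-2})=1-b^3+O(l^{-2})$. Since $D[w]=2ww''+2\Lambda\rho^2$ equals $2\Lambda$ up to an exponentially small error,
\[
\rho=1+\frac{b^3-1}{4\Lambda}+O(l^{-4}),\qquad A_-=\frac{b^3-1}{8\Lambda}+O(l^{-4}),\qquad A_+=1+O(l^{-4}).
\]
The shortcut runs from one turning point to the other. By Eq.~(\ref{beta}), and up to $O(l^{-2})$, the quantity $8\Lambda|\beta_l|$ lies between the difference and the sum of $b_+^3-1$ and $1-b_-^3$. By Eq.~(\ref{amplitude}), these are $8a^2/(1-a^2)$ and $2a(3+a^2)/(1-a^2)$. This gives Eq.~(\ref{sta}).

\end{document}
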